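\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks[1]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}

\title{The Connes metric for subshifts and their crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Julien and Putnam attached a spectral triple on $C(X)\times\Z$ to a subshift $X$ with an invariant measure. They analysed its Connes metric on the subalgebra $C(X)$ for three families of subshifts, and conjectured that their results hold for the crossed product. We prove the conjecture, as a consequence of a necessary and sufficient condition valid for general subshifts.

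The condition concerns one explicit series built from the measures of cylinder sets. On $C(X)$, the metric is finite exactly when the series is bounded, and gives the weak-$*$ topology exactly when the series converges uniformly. On the crossed product, it gives the weak-$*$ topology exactly when the series converges uniformly and $X$ has no periodic point. For Sturmian subshifts we obtain an exact criterion in terms of continued fractions, which fails on a set of parameters of Hausdorff dimension $1/2$.
\end{abstract}

\section{Introduction}

A spectral triple $(A,\mathcal H,D)$ determines a distance between states, possibly infinite, by Connes' formula~\cite{Co89}
\[
 d(\varphi,\psi)=\sup\{\abs{\varphi(a)-\psi(a)} \mid a\in A,\ \nr{[D,a]}\le 1\}.
\]
For the Dirac operator of a compact connected spin manifold, this distance is finite and gives the weak-$*$ topology. Rieffel~\cite{Rie98} made the latter property the basis of his theory of compact quantum metric spaces. It does not follow from the axioms of a spectral triple, and has to be decided for each construction.

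This paper decides it for the construction of Julien and Putnam~\cite{JP16}. Let $X$ be a subshift and $\mu$ an invariant probability measure of full support. The words of length $n$ give a filtration of $L^2(X,\mu)$, and hence an operator $D$ of Christensen--Ivan type~\cite{CI06}, with eigenvalue $n$ at level $n$. Julien and Putnam showed that $D$ defines a spectral triple on the algebra $C_\infty(X)$ of locally constant functions, and also on the algebraic crossed product $C_\infty(X)\times\Z$. For $C_\infty(X)$ they proved the following. The metric is infinite for irreducible aperiodic shifts of finite type with the Parry measure, and for some Sturmian subshifts. It gives the weak-$*$ topology for linearly recurrent subshifts, and for Sturmian subshifts whose partial quotients grow at most polynomially. They conjectured that these results extend to $C_\infty(X)\times\Z$.

Other quantum metrics on crossed products have been studied extensively. The spectral triples of Bellissard, Marcolli and Reihani~\cite{BMR10}, of Hawkins, Skalski, White and Zacharias~\cite{HSWZ13} and of Klisse~\cite{Kli23} need an equicontinuous action, so they do not apply to the crossed product of an infinite subshift. Kaad and Kyed~\cite{KK21} and Austad~\cite{Aus26} go beyond equicontinuity by defining a seminorm directly. Latr\'emoli\`ere~\cite{Lat26} does so with a twisted spectral triple on the regular representation. In all these works a length function on the group, or groupoid, is part of the construction. For $\Z$ this makes it possible to truncate Fourier series and then treat each coefficient separately. We use the same final step. However, the operator of Julien and Putnam contains no such length function, and there is no evident compatibility between it and the dual action. Both the truncation and the control of the coefficients therefore need new arguments.

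Diophantine conditions also govern a different spectral triple on the commutative algebra of a subshift, due to Kellendonk and Savinien~\cite{KS12}. For Sturmian subshifts, Gr\"oger, Kesseb\"ohmer, Mosbach, Samuel and Steffens~\cite{GKMSS} related the regularity of that spectral metric to Jarn\'\i k sets. Their Hilbert space and their conditions differ from the ones considered here.

Section~\ref{sec:subshifts} introduces the series on which everything depends, together with some combinatorics of periods. Section~\ref{sec:ST} recalls the spectral triple and compares it with the dual action. Section~\ref{sec:connes} proves the criterion and then applies it to classes of subshifts.

\subsection*{Summary of the main results}

For $x$ in $X$, let $\mu_n(x)$ be the measure of the central cylinder of length $n$ containing $x$. Put
\[
 S(x)=\sum_{n\ge0}\frac{\mu_{n+1}(x)^{-1/2}-\mu_n(x)^{-1/2}}
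 {\bigl(\sum_{m=0}^n (2(n-m)+1)\,\mu_m(x)^{-1}\bigr)^{1/2}} .
\]
The main result is Theorem~\ref{thm:main}. The diameter of the Connes metric of $C_\infty(X)$ equals $\sup S$ up to universal factors. The same holds for $C_\infty(X)\times\Z$ when $\mu$ has no atoms. The metric of $C_\infty(X)$ gives the weak-$*$ topology if and only if the series converges uniformly. The metric of $C_\infty(X)\times\Z$ does so if and only if, in addition, $X$ has no periodic point.

A finite metric forces the number of words of length $n$ to be at most $e^{C\sqrt n}$. Thus every subshift of positive entropy has infinite metric, whatever the measure (Theorem~\ref{thm:complexity}). In the other direction, the series converges uniformly if words of length $n$ have measure at least $cn^{-s}$ with $s<2$ (Theorem~\ref{thm:LR}). This covers linearly recurrent subshifts. It also yields a subshift for which the weak-$*$ topology is obtained on $C(X)$ but not on the crossed product (Proposition~\ref{prop:example}).

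For a Sturmian subshift with partial quotients $a_k$ and denominators $q_k$, the metric of either algebra is finite if and only if
\[
 \sum_{k\ge2}\Bigl(\frac{a_{k+1}}{q_{k-1}(q_k-q_{k-1})}\Bigr)^{1/2}<\infty ,
\]
and it then gives the weak-$*$ topology (Theorem~\ref{thm:sturm}). The parameters for which this fails form a set of Hausdorff dimension $1/2$ (Corollary~\ref{cor:sturm}). Together, Theorems~\ref{thm:complexity}, \ref{thm:LR} and~\ref{thm:sturm} contain the conjecture of~\cite{JP16}.

\section{Subshifts}
\label{sec:subshifts}

We keep the standing assumptions of~\cite{JP16}. The set $X$ is a two-sided subshift over a finite alphabet, with shift $\sigma(x)_i=x_{i+1}$, and $\mu$ is an invariant probability measure with support $X$. The system is topologically free: for each $k\ne0$, the fixed points of $\sigma^k$ form a set with empty interior. Atoms of $\mu$ are periodic points. Consequently $X$ has no isolated points, and $\mu$ has no atoms if $X$ has no periodic points or if $\mu$ is ergodic.

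Throughout, $A\lesssim B$ means that $A\le CB$ for a universal constant $C$.

For $n\ge0$, let $W_n$ be the interval of integers $[1-\lceil n/2\rceil,\lfloor n/2\rfloor]$. It has $n$ elements, and $W_n+k\subset W_{n+2\abs k}$. For $x$ in $X$, set
\[
 U_n(x)=\{y\in X\mid y_i=x_i \text{ for } i\in W_n\},\qquad
 \mu_n(x)=\mu(U_n(x)),\qquad \rho_n(x)=\mu_n(x)^{-1/2}.
\]
We omit $x$ from the notation when it is fixed. The set of words of length $n$ in $X$ is $X_n$, and $\mu(w)$ is the measure of the cylinder of a word $w$.

\begin{defn}
For $x$ in $X$ and $n,N\ge 0$, let
\[
 K_n=\sum_{m=0}^n\frac1{\mu_m},\qquad
 Z_n=\Bigl(\sum_{m=0}^n\frac{2(n-m)+1}{\mu_m}\Bigr)^{1/2},\qquad
 S_N=\sum_{n\ge N}\frac{\rho_{n+1}-\rho_n}{Z_n}.
\]
We write $S=S_0$, and say that $S$ \emph{converges uniformly} if $\sup_x S_N(x)\to0$.
\end{defn}

Each term of $S$ is non-negative and locally constant, so uniform convergence implies boundedness. We shall use two probability vectors on $\{0,\dots,n\}$, and their sum:
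\[
 c_{n,m}=\frac{2(n-m)+1}{\mu_mZ_n^2},\qquad c'_{n,m}=\frac1{\mu_mK_n},\qquad w_{n,m}=c_{n,m}+c'_{n,m}.
\]
The \emph{doubling sequence} starting at $N$ is defined by $n_0=N$ and $n_{j+1}=\min\{n\mid Z_n\ge2Z_{n_j}\}$. Discretising in this way is a standard device in the theory of weighted Hardy inequalities.

\begin{lemma}\label{lem:Z}
Fix $x$ in $X$.
\begin{enumerate}
\item For $m\le n$, we have $(n-m+1)\rho_m\le Z_n\le(n+1)\rho_n$. In particular $Z_n\ge n+1$. Moreover $Z_n<Z_{n+1}\le Z_n+\rho_{n+1}$.
\item For $e\le n$, we have $\sum_{m\le e}w_{n,m}\le 6Z_e/Z_n$.
\item The doubling sequence starting at $N$ satisfies
\[
 \sum_{j\ge0}\frac{\rho_{n_{j+1}}}{Z_{n_j}}\le 2\frac{\rho_N}{Z_N}+4S_N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first two inequalities hold because $\rho_m$ is non-decreasing. Next,
\[
 K_n^2=\sum_{i,j\le n}\rho_i^2\rho_j^2\le\rho_n^2\sum_{i,j\le n}\rho_{\min(i,j)}^2=\rho_n^2Z_n^2 .
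\]
Since $Z_{n+1}^2=Z_n^2+2K_n+\rho_{n+1}^2$, this completes part 1.

For part 2, we have
\[
 Z_n^2\sum_{m\le e}c_{n,m}=Z_e^2+2(n-e)K_e\le Z_e^2+2(n-e)\rho_eZ_e\le3Z_eZ_n .
\]
The ratio $c_{n,m}/c'_{n,m}$ decreases with $m$, so $\sum_{m\le e}c'_{n,m}\le\sum_{m\le e}c_{n,m}$.

For part 3, write $\rho_{n_{j+1}}=\rho_N+\sum_{N\le n<n_{j+1}}(\rho_{n+1}-\rho_n)$ and exchange the sums. If $n_i\le n<n_{i+1}$, then $\sum_{j\ge i}Z_{n_j}^{-1}\le2Z_{n_i}^{-1}\le4Z_n^{-1}$.
\end{proof}

We also record an elementary inequality, obtained by splitting the sum at $i=1/A$:
\begin{equation}\label{eq:elem}
 0\le t_i\le A\ \text{ and }\ \sum_{i\ge1}t_i\le1\quad\Longrightarrow\quad\sum_{i\ge1}t_i\,i^{-1/2}\le3\sqrt A .
\end{equation}

\subsection{Periods}

Fix $x$ in $X$. Let $p_n=p_n(x)$ be the least $p\ge1$ such that $x_i=x_{i+p}$ whenever $i$ and $i+p$ lie in $W_n$. This sequence is non-decreasing, and $p_n\le\max(n,1)$. If $X$ has no periodic point, then $\min_xp_n(x)\to\infty$ by compactness. The theorem of Fine and Wilf~\cite{FW65} implies that a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

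\begin{lemma}\label{lem:periods}
\begin{enumerate}
\item For $y$ in $X$, distinct elements of $\{k\mid\sigma^ky\in U_m\}$ differ by at least $p_m$.
\item If $4p_n\le n<n'$ and $p_{n'}\ne p_n$, then $p_{n'}\ge2p_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distance between two occurrences of a word is a period of that word, which gives part 1. If $p_n<p_{n'}<2p_n$, then $p_n+p_{n'}\le n$. So $x|_{W_n}$ has the period $\gcd(p_n,p_{n'})<p_n$, which is impossible.
\end{proof}

A word with a short period recurs along arithmetic progressions. The next lemma makes this precise.

\begin{lemma}\label{lem:runs}
Suppose that $p=p_l$ satisfies $4p\le l$, and put $b_l=\mu(U_l\setminus\sigma^pU_l)/p$. Let $m\le l$ and $y\in U_l$.
\begin{enumerate}
\item If $p$ divides $k$ and $2\abs k\le l-m$, then $\sigma^ky\in U_m$.
\item If $p_m=p$, $4\abs k\le l$ and $\sigma^ky\in U_m$, then $p$ divides $k$.
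\item $(l-m+1)\,b_l\le2\mu_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the $p$-periodic sequence which agrees with $x$ on $W_l$. Its least period is $p$. Part 1 follows from $W_m+k\subset W_l$.

In part 2 we may assume $p\ge2$, so that $m\ge p$. As $W_p+k\subset W_l$, we have $z_{i+k}=y_{i+k}=x_i=z_i$ for the $p$ consecutive integers $i\in W_p$. Hence $\sigma^kz=z$, and $p$ divides $k$.

For part 3, let $R=\max W_l$ and $F=U_l\setminus\sigma^{-p}U_l$. By invariance, $\mu(F)=pb_l$. A point of $F$ agrees with $z$ on $W_l$ and differs from $z$ somewhere in $(R,R+p]$. Let $0\le i\le(l-m)/(2p)$. For a point of $\sigma^{-ip}F$, the first index $j\ge R$ at which it differs from $z$ lies in $(R+ip,R+(i+1)p]$. These sets are therefore disjoint. They lie in $U_m$ by part 1, and there are at least $(l-m+1)/(2p)$ of them.
\end{proof}

\subsection{Sturmian systems}
\label{ssec:sturmian}

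Let $\theta=[0;a_1,a_2,\dots]$ be irrational, with convergents $h_k/q_k$, and let $\abs t_\T$ be the distance from $t$ to $\Z$. We use the following classical facts~\cite{Khi97}, for $k\geq 1$:
\begin{gather*}
 q_{k+1}=a_{k+1}q_k+q_{k-1}\ge 2q_{k-1},\qquad q_{k-1}h_k\equiv\pm1 \pmod{q_k},\\
 \frac1{2q_{k+1}}<\abs{q_k\theta-h_k}<\frac1{q_{k+1}},\qquad
 \abs{e\theta}_\T\ge\abs{q_k\theta-h_k}\ \text{ for } 0<\abs e<q_{k+1}.
\end{gather*}
For $k\ge2$, put
\[
 r_k=\min(q_{k-1},\,q_k-q_{k-1}).
\]
This is $q_{k-2}$ if $a_k=1$, and $q_{k-1}$ otherwise. It satisfies $r_k\le q_k/2$ and $r_kh_k\equiv\pm1\pmod{q_k}$.

The Sturmian subshift $X^\theta$ codes the rotation by $\theta$ (see~\cite[Section 2.3]{JP16}). It has no periodic points and has a unique invariant probability measure. Let $J_n$ be the interval of integers $[1-\lceil n/2\rceil,1+\lfloor n/2\rfloor]$. The points $j\theta$, $j\in J_n$, cut $\R/\Z$ into $n+1$ \emph{arcs of level $n$}. These correspond to the cylinders $U_n(x)$, compatibly with inclusion, and the measure of a cylinder is the length of its arc. We have
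\begin{equation}\label{eq:arcs}
 \mu_n>\frac1{2q_{k+1}}\ \text{ for } n<q_{k+1},\qquad\qquad \mu_{q_k-1}\le\frac2{q_k}.
\end{equation}
The first bound follows from the facts above. The second is trivial for $k=0$. For $k\ge1$ it holds because the differences $j\theta-jh_k/q_k$, $0\le j<q_k$, have the same sign and are smaller than $1/q_k$ in modulus.

\section{Spectral triples}
\label{sec:ST}

Let $C_n$ be the space of functions depending only on the coordinates in $W_n$, and let $P_n$ be the orthogonal projection of $L^2(X,\mu)$ onto it. Put $H_0=C_0$ and $H_n=C_n\cap C_{n-1}^\perp$. The operator $D$, called $D_X$ in~\cite{JP16}, is multiplication by $n$ on $H_n$. Thus $D=\sum_{m\ge0}(1-P_m)$ on $C_\infty(X)=\bigcup_nC_n$.

Functions act by multiplication, and $u\psi=\psi\circ\sigma^{-1}$. The algebra $C_\infty(X)\times\Z$ consists of the finite sums
\[
 a=\sum_kf_ku^k,\qquad f_k\in C_\infty(X).
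\]
We always use $f_k$ for the coefficients of $a$. By~\cite[Section 3]{JP16}, this gives a faithful representation of $C(X)\times\Z$, and $(C_\infty(X)\times\Z,L^2(X,\mu),D)$ is a spectral triple. We write
\[
 L(a)=\nr{[D,a]},\qquad E(a)=f_0,\qquad \delta(a)=\sum_kkf_ku^k,\qquad\gamma_t(a)=\sum_ke^{ikt}f_ku^k .
\]
The expectation $E$ is contractive and the dual action $\gamma_t$ is isometric. The norm of $a$ is the supremum over $y\in X$ of the norms on $\ell^2(\Z)$ of the matrices $(f_{i-j}(\sigma^iy))_{i,j}$. The entries are continuous in $y$, so a dense set of points $y$ suffices.

For fixed $x$, put
\[
 \xi_n=\one_{U_n},\qquad\kappa_n=\xi_n/\mu_n,\qquad\zeta_n=\kappa_0+\dots+\kappa_n .
\]
Then $\ip f{\kappa_n}=(P_nf)(x)$ and $P_i\kappa_m=\kappa_{\min(i,m)}$. Hence $\kappa_{n+1}-\kappa_n\in H_{n+1}$, $\nr{\kappa_n}_2=\rho_n$ and $\nr{\zeta_n}_2=Z_n$. Write $\phi\otimes\psi^*$ for the operator $\ip{\cdot}{\psi}\phi$. For $m\le n$ we have $\xi_{n+1}P_m=\xi_{n+1}\otimes\kappa_m^*$, while for $m>n$ the operators $\xi_{n+1}$ and $P_m$ commute. This gives the following variant of~\cite[Lemma 5.3]{JP16}:
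\begin{equation}\label{eq:comm}
 [D,\xi_{n+1}]=\xi_{n+1}\otimes\zeta_n^*-\zeta_n\otimes\xi_{n+1}^* .
\end{equation}

Although $D$ is defined without reference to the dual action, it controls the generator of that action. The reason is that $u$ moves certain eigenvectors of $D$, with large eigenvalue, almost exactly two levels.

\begin{thm}\label{thm:dual}
If $\mu$ has no atoms, then $\nr{\delta(a)}\le\frac12L(a)$ for every $a$ in $C_\infty(X)\times\Z$.
\end{thm}

\begin{proof}
Let $j(n)$ be the element of $W_n\setminus W_{n-1}$, so that $j(2m)=m$ and $j(2m+1)=-m$. For a letter $b$, put
\[
 e_{n,b}=(1-P_{n-1})\one_{\{y\,\mid\, y_{j(n)}=b\}}\in H_n .
\]
The vector $u^{j(n)}e_{n,b}$ is the indicator of $\{y_0=b\}$ minus its conditional expectation given a set of coordinates. That set is $[1-n,-1]$ for even $n$, and $[1,n-1]$ for odd $n$. Along each parity class these vectors form a bounded martingale, so their increments are square-summable in $L^2$. Put $\epsilon=-1$ for the even class and $\epsilon=1$ for the odd class. The increments have norm $\nr{u^\epsilon e_{n,b}-e_{n+2,b}}_2$. By the triangle inequality, for each $i\in\Z$,
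\begin{equation}\label{eq:summable}
 \sum_n\nr{u^ie_{n,b}-e_{n+2\epsilon i,b}}_2^2<\infty ,
\end{equation}
where $n>2\abs i$ runs over the class.

Now let $V$ be a non-empty clopen set. Once $\one_V\in C_{n-1}$, computing conditional variances on each cylinder gives
\[
 \sum_b\nr{\one_Ve_{n,b}}_2^2=\int_V\Bigl(1-\frac{\mu_n(y)}{\mu_{n-1}(y)}\Bigr)\,d\mu(y).
\]
As $\mu$ has no atoms, the infinite product of the positive numbers $\mu_n(y)/\mu_{n-1}(y)$ is zero for every $y$. The sum over $n$ of the integrands is therefore infinite. So there are a letter $b$ and a parity class such that, writing $e_n=e_{n,b}$ and summing over the class,
\begin{equation}\label{eq:notsummable}
 \sum_n\nr{\one_Ve_n}_2^2=\infty .
\end{equation}

Fix a non-periodic point $y$, and an integer $M$ such that $f_k=0$ for $\abs k>M$. Choose a clopen $V\ni y$ such that the sets $\sigma^iV$, $\abs i\le2M$, are disjoint and every $f_k$ is constant on each of them. For $\abs i\le M$ consider
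\[
 \psi_i=\frac{u^i(\one_Ve_n)}{\nr{\one_Ve_n}_2}=\frac{\one_{\sigma^iV}\,u^ie_n}{\nr{\one_Ve_n}_2},\qquad
 \psi_i'=\frac{\one_{\sigma^iV}\,e_{n+2\epsilon i}}{\nr{\one_Ve_n}_2}.
\]
By \eqref{eq:summable} and \eqref{eq:notsummable}, there is a sequence of $n\to\infty$ along which these vectors are defined and $\nr{\psi_i-\psi'_i}_2\to0$ for all $\abs i\le M$. The $\psi_i$ are orthonormal, and $\ip{a\psi_j}{\psi_i}=f_{i-j}(\sigma^iy)$. For large $n$ we have $\psi_i'\in H_{n+2\epsilon i}$. Hence
\[
 \ip{[D,a]\psi'_j}{\psi'_i}=2\epsilon(i-j)\ip{a\psi'_j}{\psi'_i}\longrightarrow2\epsilon(i-j)f_{i-j}(\sigma^iy).
\]
It follows that the matrix $((i-j)f_{i-j}(\sigma^iy))_{\abs i,\abs j\le M}$ has norm at most $L(a)/2$. Periodic points are countable, hence null, so non-periodic points are dense. Letting $M\to\infty$ and taking the supremum over $y$ gives the result.
\end{proof}

To exploit this we use Bohr's inequality~\cite{Boh35}: if a trigonometric polynomial $h$ has no frequencies in $(-T,T)$, then $\nr h_\infty\le\frac\pi{2T}\nr{h'}_\infty$.

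\begin{lemma}\label{lem:fourier}
Let $a=\sum_kf_ku^k$ satisfy $\nr{\delta(a)}\le1/2$.
\begin{enumerate}
\item If $\Lambda\subset\Z$ contains $0$ and its elements are at least $p$ apart, then $\sum_{k\in\Lambda\setminus\{0\}}\abs{f_k(y)}\le1/p$ for every $y$.
\item $\nr{a-f_0}\le1$, and $\nr{\sum_{\abs k>M}f_ku^k}\le M^{-1/2}$ for all integers $M\ge1$.
\item Let $A,B$ be Borel sets and $T>0$. If $A\cap\sigma^kB=\emptyset$ whenever $\abs k<T$ and $f_k\ne0$, then $\nr{\one_Aa\one_B}\le1/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
A row of the matrix of $\delta(a)$ gives $\sum_kk^2\abs{f_k(y)}^2\le1/4$. Part 1 follows by the Cauchy--Schwarz inequality, since $\sum_{k\in\Lambda\setminus\{0\}}k^{-2}\le\pi^2/(3p^2)$.

For unit vectors $\phi,\psi$, let $h(t)=\ip{\gamma_t(a)\phi}\psi$. Its Fourier coefficients are $\hat h(k)=\ip{f_ku^k\phi}\psi$, and $\nr{h'}_\infty\le1/2$. Thus $\sum_kk^2\abs{\hat h(k)}^2\le1/4$, and part 2 follows in the same way. For part 3, take $\phi$ supported in $B$ and $\psi$ in $A$, and apply Bohr's inequality.
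\end{proof}

\section{The Connes metric}
\label{sec:connes}

We call the Connes metric \emph{finite} if any two states are at finite distance, and \emph{infinite} otherwise.

\begin{thm}\label{thm:main}
Let $X$ be a topologically free subshift and $\mu$ an invariant probability measure with support $X$.
\begin{enumerate}
\item The Connes metric of $C_\infty(X)$ is finite if and only if $S$ is bounded, and its diameter lies between two positive universal multiples of $\sup S$. It induces the weak-$*$ topology if and only if $S$ converges uniformly.
\item If $\mu$ has no atoms, the Connes metric of $C_\infty(X)\times\Z$ is finite if and only if $S$ is bounded, and its diameter lies between two positive universal multiples of $\sup S$.
\item The Connes metric of $C_\infty(X)\times\Z$ induces the weak-$*$ topology if and only if $S$ converges uniformly and $X$ has no periodic point.
\end{enumerate}
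\end{thm}

We use Rieffel's criterion~\cite[Section 1]{Rie98}. For either algebra $A$, consider the image of $\{a\in A\mid L(a)\le1\}$ in the normed space $A/\C1$. The diameter of the metric is comparable, with universal constants, to the supremum of the norm on this image. The metric induces the weak-$*$ topology if and only if the image is totally bounded. Note also that a finite metric has finite diameter. This follows from the uniform boundedness principle, since differences of states span the dual of $A/\C1$.

The lower bound comes from sums of indicator functions of cylinders around one point. For the upper bound, we follow the averages of $E(a)$ over the cylinders of a doubling sequence. The other coefficients of $a$ disturb each step by about $1/p_n$. These errors need not be summable, because $p_n$ can stay constant for many steps. During such a run we follow a different function, and pay the error only at the two ends.

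\subsection{Technical preliminaries}

In this subsection $x$ is a fixed point of the space $X$, not necessarily periodic. We begin with the lower bound.

\begin{prop}\label{prop:lower}
For every $N\geq 0$,
\[
 S_N(x)\le24\sup\{\abs{f(x)-f(y)}\mid y\in U_N(x),\ f\in C_\infty(X),\ L(f)\le1\}.
\]
\end{prop}

\begin{proof}
Let $I$ be a non-empty finite set of integers $n\ge N$ with $\rho_{n+1}>\rho_n$. For $n\in I$, put
\[
 \zeta'_n=(1-\xi_{n+1})\zeta_n,\qquad Z'_n=\nr{\zeta'_n}_2\in(0,Z_n],\qquad\omega_n=\rho_{n+1}/Z'_n .
\]
Consider the unit vectors $\phi_n=\rho_{n+1}\xi_{n+1}$ and $\psi_n=\zeta'_n/Z'_n$. For $m<n$ in $I$, we have $(1-\xi_{m+1})\zeta'_n=\zeta'_m$, and so
\begin{equation}\label{eq:gram}
 \ip{\phi_m}{\phi_n}=\rho_{m+1}/\rho_{n+1},\qquad\ip{\psi_m}{\psi_n}=Z'_m/Z'_n .
\end{equation}
Since $\zeta_n-\zeta'_n=K_n\xi_{n+1}$, formula \eqref{eq:comm} becomes $[D,\omega_n\xi_{n+1}]=\phi_n\otimes\psi_n^*-\psi_n\otimes\phi_n^*$.

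We select a subset $I'$ of $I$ greedily, as in Vitali's covering lemma. Select a remaining index $n$ with the largest $\omega_n$. Remove every remaining $m$, including $n$, for which at least one of $\rho_{m+1}/\rho_{n+1}$ and $Z'_m/Z'_n$ lies in $[1/2,2]$. Repeat until nothing remains.

An index $m$ removed along with $n$ has $\omega_m\le\omega_n$. In either case it follows that $\rho_{m+1}\le2\rho_{n+1}$ and $Z'_m\ge Z'_n/2$. So the sum of $(\rho_{m+1}-\rho_m)/Z'_m$ over these indices is at most $4\omega_n$. The function $f=\sum_{n\in I'}\omega_n\xi_{n+1}$ therefore satisfies
\[
 \sum_{m\in I}\frac{\rho_{m+1}-\rho_m}{Z_m}\le4f(x).
\]
It vanishes on the non-empty set $U_n\setminus U_{n+1}\subset U_N$, where $n=\min I'$.

Between consecutive elements of $I'$, both $\rho_{n+1}$ and $Z'_n$ at least double. By \eqref{eq:gram}, the Gram matrices of $(\phi_n)_{n\in I'}$ and $(\psi_n)_{n\in I'}$ are dominated entrywise by $(2^{-\abs{i-j}})_{i,j}$, so they have norm at most $3$. Hence $\nr{\sum_{n\in I'}\phi_n\otimes\psi_n^*}\le3$ and $L(f)\le6$. Take the supremum over $I$.
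\end{proof}

For the upper bound we test $[D,a]$ between a coarse vector and a fine one. This idea is taken from~\cite[Proposition 5.7]{JP16}. The vectors below are chosen so that the estimate matches the lower bound. Given $n$, put
\[
 \beta=\sum_{m\le n}c_{n,m}\xi_m,\qquad\beta'=\sum_{m\le n}c'_{n,m}\xi_m .
\]
Since $n+1-D=P_0+\dots+P_n$ on $C_n$, we have
\begin{equation}\label{eq:beta}
 (n+1-D)\zeta_n=Z_n^2\beta,\qquad\zeta_n=K_n\beta',\qquad
 \nr\beta_2,\ \nr{\beta'}_2\le\frac{2n+1}{Z_n}.
\end{equation}
The bound on $\beta'$ uses $Z_n^2\le(2n+1)K_n$.

\begin{lemma}\label{lem:test}
Let $n<n'$. There are real linear combinations $\eta=\sum_{l=n}^{n'}s_l\kappa_l$ and $\eta'=\sum_{l=n+1}^{n'}s'_l\kappa_l$, of $L^2$-norm at most $\rho_{n'}$, with the following properties. First,
\begin{equation}\label{eq:s}
 \sum_l\abs{s_l}\le2,\qquad\sum_l\abs{s'_l}\le2,\qquad\sum_l\frac{\abs{s'_l}}{\sqrt{l-n}}\le\frac{4\sqrt{K_n}}{Z_n}.
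\end{equation}
Secondly, for every $a$ with $L(a)\le1$ and every $g\in C_\infty(X)$,
\begin{equation}\label{eq:step}
 \abs{\ip g{\kappa_{n'}-\kappa_n}}\le\frac{\rho_{n'}}{Z_n}
 +\Bigl|\sum_{m\le n}\ip{g-a\xi_m}{c_{n,m}\eta+c'_{n,m}\eta'}\Bigr| .
\end{equation}
Here $a\xi_m$ is the image of the vector $\xi_m$ under $a$.
\end{lemma}

\begin{proof}
Let $\tau=Z_n^2/K_n$, $T=n'-n$ and $v_t=\tau/(\tau+t)$. Define
\[
 \eta=\sum_{t=0}^{T-1}v_t(\kappa_{n+t+1}-\kappa_{n+t}),\qquad
 \eta'=\sum_{t=0}^{T-1}(1-v_t)(\kappa_{n+t+1}-\kappa_{n+t}).
\]
By orthogonality, both norms are at most $\nr{\kappa_{n'}}_2=\rho_{n'}$. The coefficients are $s_n=-1$, $s_{n'}=v_{T-1}$, $s'_{n'}=1-v_{T-1}$, and
\[
 s_{n+t}=-s'_{n+t}=v_{t-1}-v_t\in[0,1/\tau]\qquad(0<t<T).
\]
Also $s'_{n'}\le\min(1,T/\tau)\le\sqrt{T/\tau}$. With \eqref{eq:elem}, this gives \eqref{eq:s}.

Since $tv_t=\tau(1-v_t)$, we have $(D-n-1)\eta=\tau\eta'$. Using \eqref{eq:beta},
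\begin{align*}
 \ip{[D,a]\zeta_n}\eta&=\ip{a\zeta_n}{(D-n-1)\eta}+\ip{a(n+1-D)\zeta_n}\eta\\
 &=Z_n^2\bigl(\ip{a\beta'}{\eta'}+\ip{a\beta}\eta\bigr).
\end{align*}
The left side has modulus at most $Z_n\rho_{n'}$. Now \eqref{eq:step} follows, because $\eta+\eta'=\kappa_{n'}-\kappa_n$ and $\sum_mc_{n,m}=\sum_mc'_{n,m}=1$.
\end{proof}

For $a=\sum_kf_ku^k$ and $p\ge1$, put
\[
 a^{(p)}=\sum_{k\in p\Z}f_ku^k=\frac1p\sum_{j=0}^{p-1}\gamma_{2\pi j/p}(a),\qquad
 g_p=\sum_{k\in p\Z}f_k .
\]
Then $\nr{\delta(a^{(p)})}\le\nr{\delta(a)}$, and $g_p$ is the image of the constant function $1$ under $a^{(p)}$. If $\nr{\delta(a)}\le1/2$, Lemma~\ref{lem:fourier} gives
\begin{equation}\label{eq:gp}
 \nr{g_p-f_0}_\infty\le1/p .
\end{equation}

\begin{lemma}\label{lem:onestep}
Suppose that $L(a)\le1$ and $\nr{\delta(a)}\le1/2$. Let $n<n'$.
\begin{enumerate}
\item We have
\[
 \abs{\ip{f_0}{\kappa_{n'}-\kappa_n}}\le\frac{\rho_{n'}}{Z_n}+2\sum_{m\le n}\frac{w_{n,m}}{p_m}.
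\]
If $a=f_0$, the sum may be omitted.
\item If $p_n=p_{n'}=p$ and $4p\le n$, then
\[
 \abs{\ip{g_p}{\kappa_{n'}-\kappa_n}}\lesssim\frac{\rho_{n'}}{Z_n}+\sum_{m\le n,\ p_m<p}\frac{w_{n,m}}{p_m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(a\xi_m)(y)=\sum_kf_k(y)\xi_m(\sigma^{-k}y)$. By the first parts of Lemmas~\ref{lem:periods} and~\ref{lem:fourier},
\begin{equation}\label{eq:crude}
 \abs{a\xi_m-f_0}\le1/p_m\quad\text{on }U_m .
\end{equation}
If $a=f_0$, the left side vanishes on $U_m$. The vectors $\eta,\eta'$ are supported in $U_n$ and have $L^1$-norm at most $2$. So part 1 is \eqref{eq:step} with $g=f_0$.

For part 2 we take $g=g_p$. Let $e$ be the least index with $p_e=p$. For $m<e$, \eqref{eq:gp} and \eqref{eq:crude} give $\abs{g_p-a\xi_m}\le2/p_m$ on $U_n$. These terms produce the sum in the statement. For $e\le m\le n$ we write
\begin{equation}\label{eq:split}
 g_p-a\xi_m=a^{(p)}(1-\xi_m)-(a-a^{(p)})\xi_m .
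\end{equation}
It remains to show that each of the two pieces contributes $\lesssim\rho_{n'}/Z_n$ to \eqref{eq:step}.

\emph{The second piece.} By part 2 of Lemma~\ref{lem:runs}, $U_n\cap\sigma^kU_e=\emptyset$ if $\abs k\le n/4$ and $p\nmid k$. Part 3 of Lemma~\ref{lem:fourier}, applied to $(a-a^{(p)})/2$, gives $\nr{\one_{U_n}(a-a^{(p)})\one_{U_e}}\le8/n$. The non-negative functions $\sum_{m=e}^nc_{n,m}\xi_m$ and $\sum_{m=e}^nc'_{n,m}\xi_m$ are supported in $U_e$ and are dominated by $\beta$ and $\beta'$. By \eqref{eq:beta}, the contribution is at most $16(2n+1)\rho_{n'}/(nZ_n)$.

\emph{The first piece.} Let $m\le n\le l\le n'$, and let $b_l$ be as in Lemma~\ref{lem:runs}. We claim that
\begin{equation}\label{eq:near}
 A_{m,l}:=\abs{\ip{a^{(p)}(1-\xi_m)}{\kappa_l}}\lesssim\rho_l\Bigl(\frac{b_l}{l-m+1}\Bigr)^{1/2}.
\end{equation}
Put $\Delta(y)=\inf\{\abs i\mid\sigma^{ip}y\in U_l\}$ and $t=\lfloor(l-m)/(2p)\rfloor+1$. By part 1 of Lemma~\ref{lem:runs}, $\Delta\ge t$ outside $U_m$. For $i\ge1$, the set $\{\Delta=i\}$ is covered by one translate of $U_l\setminus\sigma^pU_l$ and one of $U_l\setminus\sigma^{-p}U_l$. So it has measure at most $2pb_l$, and the set
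\[
 B_j=\{y\notin U_m\mid2^jt\le\Delta(y)<2^{j+1}t\},\qquad j\ge0,
\]
has measure at most $2^{j+1}tpb_l$. Part 3 of Lemma~\ref{lem:fourier}, with $T=2^jtp$, gives
\[
 \abs{\ip{a^{(p)}\one_{B_j}}{\kappa_l}}\le\frac{(2^{j+1}tpb_l)^{1/2}\rho_l}{2^jtp}.
\]
Points with $\Delta=\infty$ contribute nothing to $A_{m,l}$. Summing over $j$ and using $2tp\ge l-m+1$ proves \eqref{eq:near}.

If $b_l=0$ then $A_{m,l}=0$. Otherwise part 3 of Lemma~\ref{lem:runs} gives
\[
 c_{n,m}\le\frac4{b_lZ_n^2},\qquad c'_{n,m}\le\frac1{\mu_nK_n}\le\frac2{(l-n+1)b_lK_n}.
\]
Combining these with \eqref{eq:near} and \eqref{eq:elem}, we obtain
\[
 \sum_{m\le n}c_{n,m}A_{m,l}\lesssim\frac{\rho_{n'}}{Z_n},\qquad
 \sum_{m\le n}c'_{n,m}A_{m,l}\lesssim\frac{\rho_{n'}}{\sqrt{(l-n+1)K_n}}.
\]
Multiply by $\abs{s_l}$ and $\abs{s'_l}$ respectively, and sum over $l$. By \eqref{eq:s}, both totals are $\lesssim\rho_{n'}/Z_n$.
\end{proof}

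We now add up the steps. This is the main estimate.

\begin{prop}\label{prop:upper}
Suppose that $L(a)\le1$ and $\nr{\delta(a)}\le1/2$. For $0\le M\le N$,
\[
 \abs{f_0(x)-(P_Nf_0)(x)}\lesssim S_M(x)+\frac{Z_M(x)}{N+1}+\frac1{p_M(x)} .
\]
If $a=f_0$, the last term may be omitted.
\end{prop}

\begin{proof}
Let $(n_j)$ be the doubling sequence starting at $N$. We have $\rho_N/Z_N\le\rho_M/Z_N+S_M$ and $\rho_M\le Z_M$. So Lemma~\ref{lem:Z} gives
\begin{equation}\label{eq:Omega}
 \Omega:=\sum_j\frac{\rho_{n_{j+1}}}{Z_{n_j}}\lesssim S_M+\frac{Z_M}{N+1}.
\end{equation}
As $f_0$ is locally constant, for large $J$ we have
\begin{equation}\label{eq:telescope}
 f_0(x)-(P_Nf_0)(x)=\sum_{j<J}\ip{f_0}{\kappa_{n_{j+1}}-\kappa_{n_j}}.
\end{equation}
If $a=f_0$, part 1 of Lemma~\ref{lem:onestep} bounds this by $\Omega$, and we are done.

In general, write $p(j)=p_{n_j}$. Call $j$ \emph{periodic} if $p(j)=p(j+1)\le n_j/4$, and let $\mathcal E$ be the set of the other indices. We first show that
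\begin{equation}\label{eq:Pi}
 \Pi:=\sum_{j\in\mathcal E}\frac1{p(j)}\le4\Omega+\frac2{p_N}.
\end{equation}
If $4p(j)>n_j$, then $1/p(j)\le4/(n_j+1)\le4\rho_{n_j}/Z_{n_j}$. These indices contribute at most $4\Omega$. For any other $j\in\mathcal E$, Lemma~\ref{lem:periods} gives $p(j+1)\ge2p(j)$, so these indices contribute at most $2/p_N$.

For each periodic $j$, replace $f_0$ by $g_{p(j)}$ in the $j$-th term of \eqref{eq:telescope}. On a maximal run $j_1,\dots,j_2$ of consecutive periodic indices below $J$, the period is a constant $p$. The change over this run telescopes to $\ip{g_p-f_0}{\kappa_{n_{j_2+1}}-\kappa_{n_{j_1}}}$, whose modulus is at most $2/p$ by \eqref{eq:gp}. Either $j_1=0$, or $j_1-1\in\mathcal E$ and $p\ge p(j_1-1)$. The total change is therefore at most $2/p_N+2\Pi$.

Now apply part 1 of Lemma~\ref{lem:onestep} for $j\in\mathcal E$, and part 2 for periodic $j$. The modified sum is
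\[
 \lesssim\Omega+\sum_j\sum_{m\in I_j}\frac{w_{n_j,m}}{p_m},
\]
where $I_j=[0,n_j]$ for $j\in\mathcal E$, and $I_j=\{m\le n_j\mid p_m<p(j)\}$ otherwise. We bound the double sum using part 2 of Lemma~\ref{lem:Z}. The terms with $m\le N$ contribute at most
\[
 \sum_j\Bigl(\frac{6Z_M}{Z_{n_j}}+\frac{6Z_N}{p_MZ_{n_j}}\Bigr)\le\frac{12Z_M}{N+1}+\frac{12}{p_M}.
\]
For $i<j$, the terms of $I_j$ with $n_i<m\le n_{i+1}$ contribute at most $12\cdot2^{i-j}/p(i)$. There are no such terms if $i,\dots,j$ are all periodic, since then $p_m=p(j)$. Otherwise, let $e$ be the first element of $\mathcal E$ in $[i,j]$. Then $p(i)=p(e)$. Hence the terms with $m>N$ contribute at most
\[
 12\sum_{e\in\mathcal E}\frac1{p(e)}\sum_{i\le e\le j}2^{i-j}\le48\,\Pi .
\]
The result follows from \eqref{eq:Omega}, \eqref{eq:Pi} and $p_N\ge p_M$.
\end{proof}

The term $1/p_M$ reflects a real obstruction.

\begin{prop}\label{prop:periodic}
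If $X$ has a periodic point, the Connes metric of $C_\infty(X)\times\Z$ does not induce the weak-$*$ topology.
\end{prop}

\begin{proof}
Suppose that $\sigma^px=x$ with $p\geq 1$. Let $v=u^p$, and consider the operators
\[
 a_n=(v-1)\,\xi_{n+1}\,(v-1).
\]
We show that $L(a_n)$ is bounded. With $U_m=X$ for $m<0$, we have $U_{m+2p}\subset\sigma^pU_m\subset U_{m-2p}$. Hence the vector $(v-1)\xi_m$ is supported in $U_{m-2p}\setminus U_{m+2p}$, and
\[
 \nr{(v-1)\xi_m}_2^2=2\mu(U_m\setminus\sigma^pU_m)\le2(\mu_m-\mu_{m+2p}).
\]
Each point lies in at most $4p$ of these supports. Therefore
\[
 \nr{(v-1)\zeta_n}_2^2\le8p\sum_{m\le n}\frac{\mu_m-\mu_{m+2p}}{\mu_m^2}\le\frac{32p^2}{\mu_n}.
\]
For the last step, bound the terms with $m\le n-2p$ by $\mu_{m+2p}^{-1}-\mu_m^{-1}$, and the others by $\mu_n^{-1}$. Since $\nr{(v^*-1)\psi}_2=\nr{(v-1)\psi}_2$ for all $\psi$, formula \eqref{eq:comm} gives
\[
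 \nr{(v-1)[D,\xi_{n+1}](v-1)}\le4\mu_{n+1}^{1/2}\,\nr{(v-1)\zeta_n}_2\le24p .
\]
By the Leibniz rule, $L(a_n)\le24p+4L(v)$.

On the other hand, $E(a_n)=\xi_{n+1}$. As $x$ is not isolated, infinitely many of these functions are distinct, and distinct ones are at distance at least $1/2$ in $C(X)/\C1$. So $\{a_n\}$ is not totally bounded modulo scalars.
\end{proof}

\subsection{General subshifts}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $C(X)/\C1$ embeds isometrically in $(C(X)\times\Z)/\C1$. So Proposition~\ref{prop:lower}, with $N=0$, shows that both diameters are $\gtrsim\sup S$. If either metric induces the weak-$*$ topology, then $\{f\in C_\infty(X)\mid L(f)\le1\}$ is totally bounded modulo scalars, hence equicontinuous. The same proposition then gives $\sup_xS_N(x)\to0$. With Proposition~\ref{prop:periodic}, this proves that all the stated conditions are necessary.

For the converse statements, let $L(a)\le1$. Suppose that $a\in C_\infty(X)$ or that $\mu$ has no atoms. Then $\nr{\delta(a)}\le1/2$, trivially in the first case and by Theorem~\ref{thm:dual} in the second. Proposition~\ref{prop:upper} with $M=N=0$, and Lemma~\ref{lem:fourier}, give
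\begin{equation}\label{eq:diam}
 \Bigl\Vert a-\int f_0\,d\mu\Bigr\Vert\lesssim1+\sup S .
\end{equation}
Some letter has measure in $(0,1/2]$, so the first term of the series shows that $\sup S\ge\sqrt2-1$. This proves the assertions on finiteness and diameter.

Suppose now that $S$ converges uniformly. In Proposition~\ref{prop:upper}, choose first $M$ and then $N$ large. We find that $\nr{f-P_Nf}_\infty\to0$ uniformly over $f\in C_\infty(X)$ with $L(f)\le1$. Since $C_N$ is finite-dimensional, this and \eqref{eq:diam} give total boundedness modulo scalars. Part 1 is proved.

Suppose in addition that $X$ has no periodic point. Then $\mu$ has no atoms and $\min_xp_M(x)\to\infty$. The same argument shows that
\[
 \mathcal F=\{E(a)\mid a\in C_\infty(X)\times\Z,\ L(a)\le1\}
\]
is totally bounded modulo scalars. Let $\mathcal B$ be the set of $a$ with $L(a)\le1$ and $\int f_0\,d\mu=0$. By \eqref{eq:diam}, it is bounded in norm, say by $R$. For $a\in\mathcal B$ we have
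\[
 f_k=E(au^{-k}),\qquad\nr{f_k}_\infty\le R,\qquad L(au^{-k})\le1+R\,L(u^{-k}).
\]
So for each $k$, the $k$-th coefficients of elements of $\mathcal B$ form a bounded subset of a multiple of $\mathcal F$. Such a set is totally bounded. By part 2 of Lemma~\ref{lem:fourier}, the Fourier truncations of $a$ converge to $a$ uniformly on $\mathcal B$. Hence $\mathcal B$ is totally bounded, which proves part 3.
\end{proof}

\subsection{Subshifts of large complexity}

The next result shows that the phenomenon found in~\cite{JP16} for shifts of finite type begins well below exponential complexity, and does not depend on the measure.

\begin{thm}\label{thm:complexity}
If the Connes metric of $C_\infty(X)$ or of $C_\infty(X)\times\Z$ is finite, there is a constant $C$ such that $\mu(w)\ge e^{-C\sqrt n}$ for all $n\ge1$ and $w\in X_n$. In particular $\#X_n\le e^{C\sqrt n}$. If $X$ has positive entropy, both metrics are infinite.
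\end{thm}

\begin{proof}
By Proposition~\ref{prop:lower}, $A=2+4\sup S$ is finite. Fix $x$, and let $(n_j)$ be the doubling sequence starting at $0$. Lemma~\ref{lem:Z} gives $\sum_j\rho_{n_{j+1}}/Z_{n_j}\le A$ and
\[
 Z_{n_j}\le Z_{n_{j+1}}-Z_{n_j}\le(n_{j+1}-n_j)\rho_{n_{j+1}} .
\]
Thus $\sum_j(n_{j+1}-n_j)^{-1}\le A$, and the Cauchy--Schwarz inequality yields $j^2\le An_j$. Also
\[
 Z_{n_{j+1}}\le Z_{n_{j+1}-1}+\rho_{n_{j+1}}\le(2+A)Z_{n_j}.
\]
For $n_j\le n<n_{j+1}$ we conclude that $\rho_n\le Z_n\le2(2+A)^j\le2(2+A)^{\sqrt{An}}$.
\end{proof}

\subsection{Linearly recurrent subshifts and polynomial frequencies}

\begin{thm}\label{thm:LR}
Let $\eps_n=\min\{\mu(w)\mid w\in X_n\}$, and suppose that
\[
 \sum_{n\ge1}n^{-2}\eps_n^{-1/2}<\infty .
\]
Then the Connes metric of $C_\infty(X)$ is finite and induces the weak-$*$ topology. If $X$ has no periodic point, the same holds for $C_\infty(X)\times\Z$. In particular, both conclusions hold for every infinite linearly recurrent subshift.
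\end{thm}

\begin{proof}
We have $Z_n^{-1}\le(n+1)^{-1}=\sum_{i>n}1/(i(i+1))$. Exchanging the sums,
\[
 S_N(x)\le\sum_{i>N}\frac{\rho_i(x)}{i(i+1)}\le\sum_{i>N}i^{-2}\eps_i^{-1/2}.
\]
So $S$ converges uniformly and Theorem~\ref{thm:main} applies. An infinite linearly recurrent subshift is minimal, so it has no periodic point. By a result of Durand~\cite{Dur00}, it satisfies $\eps_n\ge c/n$ for some $c>0$.
\end{proof}

The hypothesis holds whenever $\eps_n\ge cn^{-s}$ with $s<2$. This leaves room for periodic points.

\begin{prop}\label{prop:example}
There is a subshift, with an atomless invariant measure of full support, such that the Connes metric of $C_\infty(X)$ induces the weak-$*$ topology, while that of $C_\infty(X)\times\Z$ is finite and does not induce it.
\end{prop}

\begin{proof}
Define words by $B_0=1$ and $B_{k+1}=B_kB_k0^{2^k}B_k$. The length of $B_k$ is $2\cdot3^k-2^k$. Let $X$ consist of the sequences all of whose finite subwords occur in some $B_k$. It contains the constant sequence $0^\infty$. Let $\mu$ be a weak-$*$ cluster point of the invariant probability measures on the orbits of the periodic sequences $B_j^\infty$. It is invariant, and it is carried by $X$ because $B_jB_j$ occurs in $B_{j+1}$.

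For $j\ge k$, the word $B_j$ consists of $3^{j-k}$ copies of $B_k$, with consecutive copies either adjacent or separated by at least $2^k$ zeros. So every word of $X$ of length at most $2^k$ occurs in $B_{k+1}$, and has measure at least $3^{-k-1}/2$. Thus $\mu$ has full support and $\eps_n\ge n^{-\log_23}/18$.

By the same description, every sufficiently long word of $X$ contains $0^{2^k}$. So $0^\infty$ is the only periodic point. The maximal runs of zeros in $B_j$ have lengths $2^i$ with $i<j$, and there are $3^{j-i-1}$ of length $2^i$. Hence $\mu(0^n)\le\sum_{2^i\ge n}(2/3)^i\to0$. Therefore $\mu$ has no atoms, and in particular the system is topologically free. As $\log_23<2$, Theorems~\ref{thm:LR} and~\ref{thm:main} give the conclusion.
\end{proof}

\subsection{Sturmian systems}

We use the notation of Section~\ref{ssec:sturmian}.

\begin{thm}\label{thm:sturm}
Let $0<\theta<1$ be irrational, and put
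\[
 \Sigma(\theta)=\sum_{k\ge2}\Bigl(\frac{a_{k+1}}{q_kr_k}\Bigr)^{1/2}.
\]
If $\Sigma(\theta)<\infty$, the Connes metrics of $C_\infty(X^\theta)$ and $C_\infty(X^\theta)\times\Z$ are finite and induce the weak-$*$ topology. If $\Sigma(\theta)=\infty$, both are infinite.
\end{thm}

Since $q_kr_k/2\le q_{k-1}(q_k-q_{k-1})\le q_kr_k$, this is the condition stated in the introduction.

\begin{proof}
Let $t_k$ be the $k$-th term of $\Sigma(\theta)$. When $k$ is fixed, we write $q,r,h$ for $q_k,r_k,h_k$. As $r$ is the denominator of a convergent, \eqref{eq:arcs} and Lemma~\ref{lem:Z} give
\[
 Z_{q-1}\ge(q-r+1)\rho_{r-1}\ge q\sqrt{r/8}.
\]
Hence, for every $x$,
\[
 \sum_{q_k\le n+1<q_{k+1}}\frac{\rho_{n+1}-\rho_n}{Z_n}\le\frac{\sqrt{2q_{k+1}}}{q\sqrt{r/8}}\lesssim t_k .
\]
If $\Sigma(\theta)<\infty$, then $S$ converges uniformly and Theorem~\ref{thm:main} applies.

For the converse, fix $k\ge2$ with $a_{k+1}\ge8$. Let $n$ be odd with $q\le n+1<q+2r$, and let $i=\max J_{n+1}$. Then $i\notin J_n$ and $i-q\in J_n$. Let $I$ be the short arc between $i\theta$ and $(i-q)\theta$. Its length is $\lambda=\abs{q\theta-h}<1/(a_{k+1}q)$. Since $n+1<q_{k+1}$, no arc of level $n+1$ is shorter than $\lambda$, so $I$ is itself an arc of level $n+1$. Call such an arc a \emph{$k$-arc}. We claim that every $x$ in the corresponding cylinder satisfies
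\begin{equation}\label{eq:sturm-lower}
 \mu_m\ge\max\Bigl(\frac1{2q},\ \frac{n-m+1}{16qr}\Bigr)\qquad(0\le m\le n).
\end{equation}

This is clear for $m=0$. For $m\ge1$, the arc of level $m$ containing $I$ has an endpoint $j\theta$ with $j\in J_m$ and $j\ne i-q$. Put $e=i-j$, so that $\mu_m\ge\abs{e\theta}_\T$. Let $s=\lfloor(n-m)/2\rfloor$. The interval $J_m$ is obtained by removing at least $s$ integers from each end of $J_n$. Hence
\[
 s<e<q+2r-s\le 2q,\qquad e\ne q .
\]
So $q$ does not divide $e$, and the distance from $e$ to $q\Z$ is at least $s-2r$. Write $eh\equiv v\pmod q$ with $1\le\abs v\le q/2$. Then $e\equiv\pm vr\pmod q$, which gives $s-2r\le\abs vr$. It follows that $n-m+1\le2s+2\le8\abs vr$. On the other hand, $\abs{e\theta-eh/q}<2\lambda\le1/(2q)$, so $\abs{e\theta}_\T\ge\abs v/(2q)$. This proves \eqref{eq:sturm-lower}.

From \eqref{eq:sturm-lower} we get $Z_n^2\le32(n+1)qr\le64q^2r$, and
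\[
 \rho_{n+1}-\rho_n\ge\sqrt{a_{k+1}q}-\sqrt{2q}\ge\tfrac12\sqrt{a_{k+1}q}.
\]
So the $n$-th term of $S(x)$ is at least $t_k/16$.

It remains to collect these contributions at a single point. As $n$ varies, $i$ runs through $r$ consecutive integers. By \eqref{eq:arcs}, the points $i\theta$ leave gaps of length at most $2/r$. Since $\lambda\le1/r$, every arc of length greater than $4/r_k$ contains a $k$-arc. If $k\ge k'+9$, then $r_k\ge q_{k'+7}\ge8q_{k'+1}$. A $k'$-arc has length greater than $1/(2q_{k'+1})$, so it contains a $k$-arc.

Suppose that $\Sigma(\theta)=\infty$. The terms with $a_{k+1}<8$ have a finite sum, because $q_k$ grows exponentially. So there is a residue class modulo $9$ in which the terms with $a_{k+1}\ge8$ have infinite sum. Choose nested $k$-arcs for these $k$. The corresponding cylinders have a common point $x$. Distinct $k$ give distinct terms of $S(x)$, since $q_k\le n+1<q_{k+1}$. Hence $S(x)=\infty$, and both metrics are infinite by Theorem~\ref{thm:main}.
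\end{proof}

\begin{cor}\label{cor:sturm}
\begin{enumerate}
\item Suppose that $q_{k+1}\le q_k^{\,\nu}$ for all large $k$, with $1<\nu<1+\sqrt2$. Then both Connes metrics of $X^\theta$ induce the weak-$*$ topology.
\item The set of $\theta$ for which the metrics are infinite has Hausdorff dimension $1/2$.
\end{enumerate}
\end{cor}

Part 1 covers all $\theta$ of irrationality exponent less than $2+\sqrt2$. The hypothesis $a_j\le Cj^s$ of~\cite{JP16} implies the hypothesis of part 1 for every $\nu>1$.

\begin{proof}
In part 1, for large $k$ we have $r_k\ge(q_k/2)^{1/\nu}$. Indeed, either $r_k=q_{k-1}$, or $r_k=q_{k-2}$ and $q_k\le2q_{k-1}$. Hence $t_k^2\le2q_k^{\,\nu-2-1/\nu}$. The exponent is negative, so $\Sigma(\theta)<\infty$.

For part 2 we use Jarn\'\i k's theorem~\cite{Jar31}: the set of $\theta$ such that $\abs{\theta-h/q}<q^{-4}$ for infinitely many fractions $h/q$ has Hausdorff dimension $1/2$. For such $\theta$, all but finitely many of these fractions are convergents, and they satisfy $a_{k+1}\ge q_k^2/4$. So $t_k$ does not tend to zero, and $\Sigma(\theta)=\infty$.

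Conversely, suppose that $\Sigma(\theta)=\infty$, and let $0<\eps<1$. Then $t_k^2\ge q_k^{-\eps}$ for infinitely many $k$, and for these $k$
\[
 \abs{\theta-h_k/q_k}\le\frac1{a_{k+1}q_k^2}\le\frac{q_k^{\,\eps-3}}{r_k}.
\]
Given $q_k$ and $r_k$, the congruence $r_kh_k\equiv\pm1\pmod{q_k}$ leaves at most two values of $h_k$. So $\theta$ lies in infinitely many members of a fixed family of intervals, which has at most two intervals of length $2q^{\eps-3}/r$ for each pair $r\le q$. For $2/(4-\eps)<s<1$,
\[
 \sum_{q\ge1}\sum_{r=1}^q\Bigl(\frac{q^{\eps-3}}r\Bigr)^s\le\frac1{1-s}\sum_{q\ge1}q^{1-s(4-\eps)}<\infty .
\]
The dimension is therefore at most $2/(4-\eps)$. Let $\eps\to0$.
\end{proof}

\end{document}
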